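\documentclass[11pt]{article}
\usepackage{amsfonts}
\usepackage{amsmath}
\newcommand\ZZ{{\mathbb Z}}
\newcommand\FF{{\mathbb F}}
\newcommand\End{\mathop{\rm End}\nolimits}
\newcommand\Aut{\mathop{\rm Aut}\nolimits}
\newcommand\id{{\mathbf{i}}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{obs}[thm]{Observation}
\begin{document}
\title{A short proof of the Lubin--Sarkis theorems\\
on automorphisms of formal groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give an elementary proof of two theorems of Lubin and Sarkis on a
one-dimensional formal group law of finite height in characteristic
$p$. The first says that only endomorphisms can commute with a
nontorsion automorphism, and the second that only automorphisms can
normalize the automorphism group. Both are special cases of one
statement, which is proved by comparing initial degrees on the two
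sides of a single identity. The argument is the same for every prime,
every height and every ground field.
\end{abstract}

\section*{Introduction}

This note concerns the problem of recognizing the endomorphisms of a
one-dimensional formal group law $G$ among all power series. Over a
field of characteristic zero, the logarithm turns every automorphism
into a linear map, and it is then plain that a series commuting with a
nontorsion automorphism is an endomorphism. When $G$ has finite height
$h$ over a field of characteristic $p$, there is no logarithm, but the
conclusion remains true.

Sarkis proved this in Theorem 7 of \cite{sarkis} for automorphisms
lying in $\ZZ_p^*$, and Li \cite{li}, as reported in \cite{LS}, for
those whose first-degree coefficient generates $\FF_{p^h}$. The
general case is Theorem 3.1 of Lubin and Sarkis \cite{LS}. Their proof
puts $G$ into a special form, approximates the given series by a
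nearest endomorphism, and controls the error through commutator
estimates in a division algebra. Their second main result, Theorem 4.1
of \cite{LS}, is that no invertible series outside $\Aut(G)$
normalizes $\Aut(G)$. For this they use the first theorem, the
classification of automorphisms of the Lie algebra $\mathfrak{sl}_h$,
a result from the theory of the field of norms \cite{LMS} when $h=1$,
and a further sequence of lemmas when $p=2$. They conclude that $G$
can share a nontorsion automorphism with no other group law. The first
theorem has since been used in computing perfectoid commutants; see
Section 3.1 of \cite{BR1}.

We obtain all three results at once, by showing that a series $\psi$
which intertwines a nontorsion automorphism of one formal group with
an automorphism of another is a homomorphism. The failure of $\psi$ to
be a homomorphism is measured by a series $\Delta(x,y)$. For $y$ we
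substitute the formal-group difference between a high iterate of the
automorphism and the identity. The result is a series in $x^q$, for a
large power $q$ of $p$; but if $\Delta\ne0$, its initial degree is not
divisible by $q$. Nothing about the structure of the endomorphism ring
is needed, nor the assumption of \cite{LS} that all endomorphisms be
defined over the ground field.

Several of the ingredients have been used before. Lubin and Sarkis
also pass to an iterate near the identity and write it as the identity
plus an endomorphism, and the right side of our identity (B) is a form
of their $G$-commutator. A first-order version of our degree count
occurs in Section 3.1 of Berger and Rozensztajn \cite{BR2}. The work
closest in method is Chai's rigidity theorem (Theorem 4.3 of
\cite{chai}; see also Theorem 7.1.1 of \cite{CO}), according to which
a reduced irreducible closed formal subscheme of a $p$-divisible
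formal group is a subgroup as soon as it is stable under a suitably
nontrivial action of a $p$-adic Lie group. Applied to the graph of
$\psi$, such a theorem yields statements like ours, so we claim
novelty only for the proof. From Chai comes the idea that $x$ and a
series in $x^q$ behave, for large $q$, like independent variables. He
makes this precise by an identity principle for power series in
several variables, applied to an infinite sequence of congruences.
Here one exact identity, for one value of $q$, is enough. None of the
results just mentioned is used below.

\section{Conventions and background}

Throughout, $k$ is an arbitrary field of characteristic $p>0$, and all
series have coefficients in $k$. A \textsl{formal group} is a
one-dimensional formal group law, necessarily commutative. Series that
are to be composed have no constant term. We write $k[[x]]^\circ$ for
the group of those that are invertible under composition, $\id(x)=x$
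for its identity, and $u^{\circ n}$ for the $n$-th iterate of $u$. The
initial degree of a series $\varphi$ is $v_x(\varphi)$.

A formal group $G$ makes the maximal ideal of $k[[x]]$, or of
$k[[x,y]]$, into an abelian group, whose operations we denote by $+_G$
and $-_G$. A \textsl{homomorphism} from $F$ to $G$ is a series
$\psi\in xk[[x]]$ with $\psi(x+_Fy)=\psi(x)+_G\psi(y)$. The
endomorphisms of $G$ form a ring $\End(G)$ under $+_G$ and
composition, with unit group $\Aut(G)=\End(G)\cap k[[x]]^\circ$. The
image of an integer $n$ in this ring is $[n]_G$, and $G$ has
\textsl{finite height} if $[p]_G\ne0$.

We need one classical fact about endomorphisms (see Chapter I of
\cite{fro}), and we include its usual proof.

\begin{lem}\label{frob}\textsl{
Let $q$ be a power of $p$. If $a\in\End(G)$ and
$a\equiv0\pmod{x^q}$, then $a\in k[[x^q]]$.
}\end{lem}

We may suppose $a\ne0$. Write $a(x)=f(x^r)$ with $r$ a power of $p$
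that is as large as possible, so that $f'(x)\ne0$. If $H$ is obtained
from $G$ by raising each coefficient to the $r$-th power, then
$G(x,y)^r=H(x^r,y^r)$, and therefore $f(H(x,y))=G(f(x),f(y))$.
Differentiating with respect to $y$ and setting $y=0$, we get
\[
f'(x)\,\frac{\partial H}{\partial y}(x,0)
=\frac{\partial G}{\partial y}(f(x),0)\,f'(0)\,.
\]
The left side is nonzero, since its second factor has constant term
$1$. So $f'(0)\ne0$, which means that $r=v_x(a)\ge q$. Thus $q$
divides $r$, as required.

\section{Iterates of a single automorphism}

Two more standard remarks will supply us with automorphisms close to
the identity.

\begin{lem}\label{iter}\textsl{
Let $u\in k[[x]]^\circ$, with $u'(0)$ a root of unity. For every $N$
there is an $n\ge1$ such that $u^{\circ n}(x)\equiv x\pmod{x^N}$.
}\end{lem}

Indeed, some iterate of $u$ is congruent to $x$ modulo $x^2$. And if
$g(x)\equiv x+\lambda x^m\pmod{x^{m+1}}$ with $m\ge2$, then
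$g^{\circ p}(x)\equiv x+p\lambda x^m=x\pmod{x^{m+1}}$, so the Lemma
follows by induction. Any multiple of $n$ will serve as well as $n$.

\begin{obs}\label{finite}\textsl{
If $G$ has finite height, then $u'(0)$ is a root of unity for every
$u\in\Aut(G)$, and $[1+p]_G$ is a nontorsion automorphism.
}\end{obs}

Let $cx^d$ be the lowest term of $[p]_G$, so that $d>1$. The lowest
terms in $u\circ[p]_G=[p]_G\circ u$ give $u'(0)c=cu'(0)^d$, whence
$u'(0)^{d-1}=1$. Next, $[m]_G$ is invertible when $m$ is prime to $p$,
and a composite of nonzero series is nonzero, so $[m]_G\ne0$ for all
$m\ge1$. Taking $m=(1+p)^n-1$ gives the second assertion.

\section{Series that intertwine two automorphisms}

We can now prove the statement from which everything else follows. By
Observation \ref{finite}, its hypothesis on first-degree coefficients
is automatic when the heights are finite.

\begin{thm}\label{main}\textsl{
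Let $F$ and $G$ be formal groups over $k$. Let $u\in\Aut(F)$ and
$w\in\Aut(G)$, where $u$ is nontorsion and $u'(0)$ and $w'(0)$ are
roots of unity. If $\psi\in xk[[x]]$ satisfies
$\psi\circ u=w\circ\psi$, then $\psi$ is a homomorphism from $F$
to~$G$.
}\end{thm}

We must show that the series
\[
\Delta(x,y)=\psi(x+_Fy)-_G\psi(x)-_G\psi(y)
\]
is zero. Suppose that it is not, and take out the highest possible
power of~$y$:
\begin{equation}
\Delta(x,y)=y^j\bigl(\delta(x)+y\rho(x,y)\bigr)\,,\qquad\delta\ne0\,.
\tag{A}
\end{equation}
Since $\Delta(0,y)=0$, we have $\delta(0)=0$. So we may fix a power
$q$ of $p$ with
\[
0<v_x(\delta)<q\,.
\]

The hypotheses still hold when $u$ and $w$ are replaced by
$u^{\circ n}$ and $w^{\circ n}$, for any $n\ge1$, and this does not
change $\Delta$. By Lemma \ref{iter} we may therefore assume that $u$
and $w$ are both congruent to $x$ modulo $x^q$. The endomorphisms
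\[
a=u-_F\id\in\End(F)\qquad\hbox{and}\qquad b=w-_G\id\in\End(G)
\]
then vanish modulo $x^q$, so they lie in $k[[x^q]]$ by Lemma
\ref{frob}. As $u$ is nontorsion, $a\ne0$, and so $v_x(a)$ is a
positive multiple of $q$.

Now substitute $y=a(x)$ in $\Delta$. Since
$\psi(x+_Fa(x))=\psi(u(x))=w(\psi(x))$, we get
\begin{equation}
\Delta(x,a(x))=b(\psi(x))-_G\psi(a(x))\,.\tag{B}
\end{equation}
The series $\psi(a(x))$ lies in $k[[x^q]]$ because $a$ does. The
series $b(\psi(x))$ lies there too, because it is a series in
$\psi(x)^q$ and the characteristic is $p$. Hence the right side of (B)
lies in $k[[x^q]]$. But by (A) and the inequality
$v_x(a)>v_x(\delta)$, the left side is nonzero, of initial degree
\[
j\,v_x(a)+v_x(\delta)\,,
\]
and this is not a multiple of $q$. The contradiction proves
Theorem~\ref{main}.

\section{Series that centralize or normalize}

The theorems of Lubin and Sarkis are special cases of Theorem
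\ref{main}. In each of them the first-degree coefficients are roots of
unity by Observation \ref{finite}. We begin with Theorem 3.1 of
\cite{LS}.

\begin{thm}\textsl{
Let $G$ be a formal group of finite height over $k$. Every
$\psi\in xk[[x]]$ that commutes with a nontorsion $u\in\Aut(G)$
belongs to $\End(G)$.
}\end{thm}

This is the case $F=G$ and $w=u$. Next comes Theorem 4.1 of
\cite{LS}, now with no condition on the size of $k$.

\begin{thm}\textsl{
Let $G$ be a formal group of finite height over $k$. The normalizer of
$\Aut(G)$ in $k[[x]]^\circ$ is equal to $\Aut(G)$.
}\end{thm}

For $\psi$ in the normalizer, take $F=G$, $u=[1+p]_G$ and
$w=\psi\circ u\circ\psi^{-1}\in\Aut(G)$. Theorem \ref{main} shows that
$\psi$ is an endomorphism, and it is invertible by hypothesis.

Finally, one nontorsion automorphism determines the group law.

\begin{thm}\textsl{
Let $F$ and $G$ be formal groups over $k$, with $G$ of finite height.
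If they have a nontorsion automorphism in common, and in particular if
$\Aut(F)=\Aut(G)$, then $F(x,y)=G(x,y)$.
}\end{thm}

Take both $u$ and $w$ to be the common automorphism, and $\psi=\id$.
Then $\id$ is a homomorphism from $F$ to $G$, which says that $F=G$.

\end{document}
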